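\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}
\newtheorem{probleme}[thm]{Problem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\Def}{\mathrm{Def}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\mult}{\mathrm{mult}}
\newcommand{\wind}{\mathrm{wind}}
\newenvironment{pf}{\noindent\textit{Proof.} }{\hfill$\Box$\medskip}

\title{The multiplicities of Nash's families of arcs\\ and the rational double points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the scheme structure of the space of arcs along the families which
appear in the Nash problem. The formal neighbourhood of an arc is the product
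of an infinite-dimensional smooth germ and a finite-dimensional singularity. We
compute the multiplicity of this singularity for every family of every rational
double point, by a single hypergeometric formula; for $\mathbf{E_6}$ the values
are $27$, $80$, $405$ and $4620$. At a minuscule node of the Dynkin diagram we
show that the singularity is the spectrum of the cohomology ring of the
corresponding flag variety. We also obtain a formula for quasi-homogeneous
hypersurfaces of any dimension whose weights add up to the degree plus one.
\end{abstract}

\section{Introduction}

Throughout, the ground field is $\C$.

Let $(S,0)$ be a normal surface singularity, $X\to S$ its minimal resolution
and $E_i$ the exceptional curves. An \emph{arc} is a morphism
$\Spec\C[[t]]\to S$. Following M.~Lejeune-Jalabert \cite{LJ}, denote by $N_i$
the set of arcs whose lift to $X$ meets $E_i$ transversally, at a point lying
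on no other exceptional curve. J.~Nash \cite{N} asked whether the
$\overline{N_i}$ are exactly the irreducible components of the space of arcs
through $0$.

The answer is affirmative. For $\mathbf{A_r}$ this was known to Nash.
C.~Pl\'enat \cite{P} settled $\mathbf{D_r}$, and C.~Pl\'enat and
M.~Spivakovsky \cite{PS} settled $\mathbf{E_6}$, by studying the equations
which a deformation of an arc of $N_i$ has to satisfy. Quotient singularities
were treated by M.~Pe Pereira \cite{PP}, and all surfaces by J.~Fern\'andez de
Bobadilla and M.~Pe Pereira \cite{FP}; see also \cite{dFD}, and \cite{dFW} for
rational double points in positive characteristic.

These results concern the solutions of the equations with values in a reduced
ring. Our subject is the scheme which the equations define. Call \emph{test
ring} a local $\C$-algebra $A$ with residue field $\C$ and nilpotent maximal
ideal $\mathfrak m_A$. For an arc $\gamma$, let $\Def_\gamma(A)$ be the set of
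elements of $S(A[[t]])$ which reduce to $\gamma$. Let $D$ be the formal disc,
so that $D(A)=\mathfrak m_A$.

If $\gamma$ is not contained in the singular locus, then
$\Def_\gamma\cong\mathrm{Spf}\,R\times D^\infty$ for some complete Noetherian
local ring $R$ (Grinberg--Kazhdan \cite{GK}, Drinfeld \cite{Dr}). Two such rings
become isomorphic after adjoining finitely many power series variables (Gabber,
see \cite{BS1}). Both statements hold for varieties of any dimension.

\begin{df}
We call $\mathrm{Spf}\,R$ a \textbf{model} of $\gamma$. The Hilbert--Samuel
multiplicity of $R$ is the \textbf{multiplicity} of $\gamma$, written
$\mult(\gamma)$.
\end{df}

\begin{probleme}\label{pb}
What are the model and the multiplicity of an arc of $N_i$?
\end{probleme}

D.~Bourqui and J.~Sebag \cite{BS2} computed the models of general arcs of toric
families, which covers $\mathbf{A_r}$. The embedding dimension at the generic
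point of $N_i$ is known in general \cite{MR}. We know of no answer to Problem
\ref{pb} for $\mathbf{D_r}$ or $\mathbf{E_r}$.

These singularities are given by a quasi-homogeneous equation with weights
$w_1,w_2,w_3$ and degree $h=w_1+w_2+w_3-1$. Their dual graph has a central
vertex and three arms. We number the curves of an arm $E_1,\dots,E_n$, starting
from its free end, so that $E_n$ is the central curve. For positive rational
numbers $a$ and $\lambda$ put
$$
[a]=\prod_{k\in\mathbb Z,\ 0\le k<a}(a-k),\qquad
I(\lambda)=\frac{[\lambda h]}{[\lambda w_1]\,[\lambda w_2]\,[\lambda w_3]}.
$$
Our main result is the following.

\begin{thm}\label{main}
Let $S$ be a rational double point and $\gamma\in N_i$. Every model of $\gamma$
is a complete intersection whose reduced scheme is smooth, and the number
$\ell_i=\mult(\gamma)$ depends only on $i$. For $\mathbf{A_r}$ we have
$\ell_i=\binom{r+1}{i}$. For each arm of $\mathbf{D_r}$ or $\mathbf{E_r}$, the
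numbers $\ell_1,\dots,\ell_n$ are determined by
\begin{equation}\label{formula}
\text{coefficient of }T^j\text{ in }\ (1+\ell_1T+\dots+\ell_nT^n)^{j/n}
\ =\ \frac jn\,I\Big(\frac jn\Big),\qquad 1\le j\le n.
\end{equation}
\end{thm}

\begin{cor}\label{table}
The central curve has multiplicity $h!/(w_1!\,w_2!\,w_3!)$. For $\mathbf{D_r}$,
the ends of the two short arms have multiplicity $2^{r-1}$, and on the long arm
$\ell_j=\sum_{k\ge0}(k+1)\binom{2r}{j-2k}$. For $\mathbf{E_r}$ the values are:
$$
\begin{array}{c|l|l}
 &\ell_1,\dots,\ell_{n-1}\text{ on each arm}&\text{central curve}\\ \hline
\mathbf{E_6}&(80),\ (27,\ 405),\ (27,\ 405)&4620\\ \hline
\mathbf{E_7}&(1024),\ (135,\ 12393),\ (56,\ 1808,\ 45632)&1021020\\ \hline
\mathbf{E_8}&(229376),\ (4374,\ 17773749),&77636318760\\
 &(250,\ 39375,\ 5206250,\ 642796875)&
\end{array}
$$
\end{cor}

The next theorem explains the numbers $27$ and $56$. Let $G$ be a simple group
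of the same type as $S$. Let $\omega_i$ and $P_i$ be the fundamental weight and
the maximal parabolic subgroup attached to the vertex $i$.

\begin{thm}\label{minuscule}
If $\omega_i$ is minuscule, then $\Spec H^*(G/P_i,\C)$ is a model of every arc
of $N_i$.
\end{thm}

For instance, along either end of the long chain of $\mathbf{E_6}$ the space of
arcs is, formally and up to a smooth factor, the spectrum of the cohomology of
the Cayley plane. The formula for the central curve holds in every dimension:

\begin{thm}\label{anydim}
Let $S\subset\C^{d+1}$, $d\ge2$, be a quasi-homogeneous hypersurface with an
isolated singularity at $0$, with positive integer weights $w_a$ and degree
$h=\sum w_a-1$. For $c$ in a dense Zariski open subset of $S$, every arc of the
form $(c_at^{w_a}+\text{higher terms})_a$ has multiplicity $h!/\prod w_a!$. Its
models are complete intersections with smooth reduced scheme.
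\end{thm}

The proof of Theorem \ref{main} has two steps. An arc of $N_j$ degenerates to a
homogeneous arc $\gamma_0$. In the first step we find all the holomorphic discs
close to $\gamma_0$, by a winding number argument. It follows that the
irreducible components of the model of $\gamma_0$ correspond to the partitions
of $j$. In the second step we compute the equivariant class of this model
twice, from its equations and from its components. Comparing the results gives
(\ref{formula}).

The winding argument is in \S\ref{s2}. In \S\ref{s3} we describe the models of
an arbitrary hypersurface singularity and prove the counting formula. The
theorems are proved in \S\ref{s4}.

Several ideas come from elsewhere. The use of holomorphic discs in the Nash
problem is due to \cite{PP} and \cite{FP}. The counting formula is an instance
of the theory of equivariant multiplicities \cite{R}, and comparing two
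computations of a hypergeometric class is familiar from Givental's work
\cite{Gi}. Hausel and Hitchin \cite{HH} used weights of a torus action to find
the multiplicities of the very stable components of the global nilpotent cone.
Cohomology rings of minuscule flag varieties occur in that setting too
\cite{Ha}, so Theorem \ref{minuscule} is a close relative of their results.

Problem \ref{pb} remains open in two respects. At a vertex which is not
minuscule we find the multiplicity, but do not identify the model up to
isomorphism. We have no formula for surface singularities other than rational
double points.

\section{The rational double points and the winding criterion}\label{s2}

Let $S=\C^2/\Gamma$, where $\Gamma\subset SL_2(\C)$ is finite and not cyclic.
The ring of invariants is generated by three forms, of degrees
$2w_1,2w_2,2w_3$. The stabilizer in $\Gamma$ of a line through the origin is
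cyclic of even order $2n$. We have $n=1$ except on three orbits of lines, which
correspond to the three arms.
$$
\begin{array}{c|c|c|c}
 &(w_1,w_2,w_3)&h&n\\ \hline
\mathbf{D_r}&(2,r-2,r-1)&2r-2&2,\ 2,\ r-2\\
\mathbf{E_6}&(3,4,6)&12&2,\ 3,\ 3\\
\mathbf{E_7}&(4,6,9)&18&2,\ 3,\ 4\\
\mathbf{E_8}&(6,10,15)&30&2,\ 3,\ 5
\end{array}
$$

Fix a line. Choose coordinates $(p,q)$ on $\C^2$ in which it is $\{q=0\}$ and
its stabilizer $\mu_{2n}$ acts by $(\zeta p,\zeta^{-1}q)$. Fix an integer $j$
with
\begin{equation}\label{range}
1\le j<n\qquad\text{or}\qquad j=n=1,
\end{equation}
and put $\lambda=j/n$. Near the arm attached to our line, $X$ is isomorphic to
part of the toric resolution of $\C^2/\mu_{2n}$. Therefore, when $j<n$, the set
$N_j$ consists of the images in $S$ of the curves
\begin{equation}\label{Nj}
p=u(t)\,t^{\lambda/2},\qquad q=v(t)\,t^{1-\lambda/2},
\end{equation}
where $u,v\in\C[[t]]$, $u(0)\ne0$, and $v(0)\neq0$ if $j>1$. An arc of the
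central family has the form (\ref{Nj}) with $j=n=1$ and $v(0)=0$, for a
suitable line. We denote by $\gamma_0$ the arc (\ref{Nj}) with $u=1$ and $v=0$.

Let $U_\epsilon\subset S$ be the image of $\{|q|<\epsilon|p|\}$. Take
$\epsilon$ so small that $U_{2\epsilon}=\{|q|<2\epsilon|p|\}/\mu_{2n}$. The
functions
$$
P=p^{2n},\qquad R=pq,\qquad \sigma=(q/p)^n
$$
are well defined on $U_{2\epsilon}$. The first two are coordinates there, and
$R^n=P\sigma$.

Let $\Delta$ be the closed unit disc. By a \emph{disc} in $S$ we mean a
continuous map $\Delta\to S$ which is holomorphic in the interior.

\begin{lem}\label{winding}\textbf{(Winding criterion).}
Let $\delta$ be a disc in $S$ with $\delta(\partial\Delta)\subset U_\epsilon$.
If the winding number of $P\circ\delta$ along $\partial\Delta$ is at most $n$,
then $\delta(\Delta)\subset U_{2\epsilon}\cup\{0\}$.
\end{lem}

\begin{pf}
The set $\delta^{-1}(0)$ is finite. Away from it $\delta$ has local lifts
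$(p,q)$ to $\C^2$. The function $K=pq'-qp'$ does not depend on the lift, since
$\Gamma\subset SL_2(\C)$. Near a point of $\delta^{-1}(0)$, the functions $p$
and $q$ are Puiseux series of positive order, so $K$ has order greater than
$-1$. Hence $K$ is holomorphic in the interior of $\Delta$.

The composition of $\delta$ with $S\setminus\{0\}\to\mathbb P^1/\Gamma$ extends
holomorphically across $\delta^{-1}(0)$, to a map $\varphi$. On the image of
$U_{2\epsilon}$ in $\mathbb P^1/\Gamma$, the function $\sigma$ is a coordinate.
Choose $\rho\in(\epsilon^n,(2\epsilon)^n)$ such that the circle $|\sigma|=\rho$
avoids $\varphi(\delta^{-1}(0))$ and the critical values of $\varphi$. Let
$\Sigma\subset\Delta$ be the complement of $\varphi^{-1}\{|\sigma|<\rho\}$. It
is a compact surface with smooth boundary, contained in the interior of
$\Delta$. We must show that it is empty.

Suppose it is not. Let $\Delta_1,\dots,\Delta_k$ be the discs bounded by the
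outermost circles of $\partial\Sigma$. Parametrize $\partial\Delta_a$
positively by $t=t(\tau)$, and put $\theta=\arg\sigma$. Along this curve
$|\sigma|$ is constant, and its outward normal derivative is negative. By the
Cauchy--Riemann equations, $d\theta/d\tau<0$. Moreover
$$
n\,K\,\frac{dt}{d\tau}=R\,\frac{d\log\sigma}{d\tau}
=\sqrt{-1}\,R\,\frac{d\theta}{d\tau}.
$$
The tangent vector of a simple closed curve turns once. So the winding numbers
along $\partial\Delta_a$ satisfy $\wind R=\wind K+1\ge1$, and
$$
\wind P=n\,\wind R-\wind\sigma>n.
$$
But $P\circ\delta$ is holomorphic outside the $\Delta_a$. By the argument
principle its winding number along $\partial\Delta$ exceeds $n$, a
contradiction.
\end{pf}

\begin{cor}\label{normalform}
Every disc $\delta$ sufficiently close to $\gamma_0$ in the uniform norm is the
image of a curve
\begin{equation}\label{family}
p=u(t)\prod_{a=1}^m(t-t_a)^{j_a/2n},\qquad
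q=v(t)\prod_{a=1}^m(t-t_a)^{1-j_a/2n}.
\end{equation}
Here $\jj=(j_1,\dots,j_m)$ is a partition of $j$, the functions $u,v$ are
continuous on $\Delta$ and holomorphic in its interior, and $(t_a,u,v)$ is
close to $(0,1,0)$.
\end{cor}

\begin{pf}
By Lemma \ref{winding}, $P\circ\delta$ and $R\circ\delta$ are holomorphic. They
are close to $t^j$ and $0$ on $\partial\Delta$, hence on $\Delta$. Write
$P\circ\delta=u^{2n}\prod(t-t_a)^{j_a}$ with distinct $t_a$ and $u$ close to
$1$. Then $\delta(t_a)=0$, so $R\circ\delta=uv\prod(t-t_a)$ for a small
function $v$.
\end{pf}

Conversely, (\ref{family}) defines a disc in $S$ for all values of $(t_a,u,v)$,
and this disc depends polynomially on them. Indeed, every invariant of $\Gamma$
is a polynomial in $p^{2n}$, $pq$ and $q^{2n}$.

\section{The models of a hypersurface singularity}\label{s3}

In this section $S\subset\C^{d+1}$ is a hypersurface $F(x,z)=0$, where
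$x=(x_1,\dots,x_d)$. We write $F_z=\partial F/\partial z$.

\subsection{Drinfeld's scheme}

For $e\geq1$, let $M_e$ be the scheme of triples $(Q,\bar x,\bar z)$ such that
\begin{equation}\label{Me}
F_z(\bar x,\bar z)\equiv0\pmod Q,\qquad F(\bar x,\bar z)\equiv0\pmod{Q^2}.
\end{equation}
Here $Q$ is a monic polynomial in $t$ of degree $e$, $\bar x$ is a $d$-tuple of
polynomials of degree $<2e$, and $\bar z$ is a polynomial of degree $<e$. By
Taylor's formula, the system (\ref{Me}) is unchanged if we add a multiple of
$Q^2$ to $\bar x$, or a multiple of $Q$ to $\bar z$.

An arc $\gamma=(x^0,z^0)$ on which $F_z$ has order $e$ gives the point
$$
m(\gamma)=(t^e,\ x^0\bmod t^{2e},\ z^0\bmod t^e)\in M_e.
$$

\begin{prop}\label{drinfeld}\textbf{(Drinfeld \cite{Dr}).}
The completion of $M_e$ at $m(\gamma)$ is a model of $\gamma$.
\end{prop}

\begin{pf}
To $(x,z)\in\Def_\gamma(A)$ attach the Weierstrass polynomial $Q$ of
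$F_z(x,z)$, the remainders $\bar x$ and $\bar z$ modulo $Q^2$ and $Q$, and the
quotient of $x$ by $Q^2$. This quotient gives the factor $D^\infty$.

Conversely, these data determine $x$. Choose $\tilde z\equiv\bar z\pmod Q$
reducing to $z^0$, and look for $z=\tilde z+Q\zeta$ with
$\zeta\in\mathfrak m_A[[t]]$. After division by $Q^2$, the equation $F(x,z)=0$
reads
\begin{equation}\label{hensel}
\alpha+\beta\zeta+\zeta^2H(\zeta)=0,
\end{equation}
where $\alpha\in\mathfrak m_A[[t]]$, $\beta$ is a unit and $H$ is a polynomial.
It has exactly one solution in $\mathfrak m_A[[t]]$.
\end{pf}

\subsection{The model of a homogeneous arc}\label{homog}

Assume now that $F$ is quasi-homogeneous of degree $h$, and that
$x_1,\dots,x_d,z$ have weights $w_1,\dots,w_{d+1}$. Let $c\in S$ satisfy
$F_z(c)\ne0$. Let $\lambda>0$ be a rational number such that
$\gamma_0=(c_at^{\lambda w_a})_a$ is an arc. Then $e=\lambda(h-w_{d+1})$.

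Give the coefficient of $t^k$ in the $a$-th coordinate of an arc the
\emph{weight} $\lambda w_a-k$. Up to a common denominator, these are the
weights of an action of the circle on arcs and on discs, which fixes
$\gamma_0$.

\medskip
\noindent\textbf{Notation:}
\begin{itemize}
\item $N\ge2e$ is a large integer.
\item $V$ is the space of $d$-tuples $x$ of polynomials with
$\deg x_a<\lambda w_a+N$. Its coordinates are the coefficients of weight $>-N$.
\item $Z$ is the scheme of triples $(Q,x,\bar z)$ with $x\in V$ which satisfy
(\ref{Me}).
\end{itemize}
Division by $Q^2$ shows that $Z$ is the product of $M_e$ and an affine space.
From now on we regard $V$ and $Z$ as analytic germs at the points given by
$\gamma_0$.

\begin{prop}\label{embedding}
The projection $Z\to V$ is a closed embedding. Its image is defined by $e$
homogeneous equations, of weights $\lambda h-k$ with $0\le k<e$.
\end{prop}

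\begin{pf}
The coefficients of $Q$ and $\bar z$ have weights $e-k$ and
$\lambda h-e-k$, with $0\le k<e$. The $3e$ equations (\ref{Me}) have weights
$e-k$ with $0\le k<e$, and $\lambda h-k$ with $0\le k<2e$.

Since $F_z(\gamma_0)\ne0$, a first order deformation of $\gamma_0$ which does
not move $x$ is trivial. So the Jacobian matrix of (\ref{Me}) with respect to
$(Q,\bar z)$ has an invertible minor of size $2e$. The equations which
correspond to it have the same weights as these $2e$ variables. Use them to
eliminate $Q$ and $\bar z$. The other $e$ equations have the stated weights.
\end{pf}

Let $\mathcal B$ be the Banach algebra of continuous functions on $\Delta$ which
are holomorphic in the interior. For a disc $\delta$, let $\delta_\tau$ be the
arc $t\mapsto\delta(\tau+t)$.

\begin{prop}\label{discs}
The points of $Z$ correspond bijectively, and holomorphically in both
directions, to the discs $\delta=(x,z)$ close to $\gamma_0$ with $x\in V$. Up
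to smooth factors, the completion of $Z$ at $\delta$ is the product of models
of the arcs $\delta_\tau$ for which $\delta(\tau)$ is a singular point of $S$.
\end{prop}

\begin{pf}
For a disc $\delta$ close to $\gamma_0$, the function $F_z\circ\delta$ has $e$
zeros. Let $Q=\prod(t-\tau)^{e_\tau}$ be the monic polynomial with these zeros
and let $\bar z$ be the remainder of $z$ modulo $Q$. Both are given by contour
integrals, and $(Q,x,\bar z)\in Z$. For the inverse map we solve (\ref{hensel})
in $\mathcal B$ by the implicit function theorem: now $\alpha$ is small and
$\beta$ is close to the constant $F_z(c)$.

By Hensel's lemma and the Chinese remainder theorem, the completion of $M_e$ at
the image of $\delta$ is the product of the completions of the $M_{e_\tau}$ at
the points $m(\delta_\tau)$. Each factor is a model of $\delta_\tau$, and it is
smooth if $\delta(\tau)$ is a smooth point of $S$.
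\end{pf}

\subsection{The strategy for computing multiplicities}

For a smooth germ $Y$ with an action of the circle, let $\Pi(Y)$ be the product
of the non-zero weights of a system of homogeneous coordinates.

\begin{prop}\label{count}
Assume that every irreducible component $Z_\kappa$ of $Z$ has codimension $e$ in
$V$. Assume also that $Z_\kappa$ is the image of a smooth germ $Y_\kappa$ under
a finite equivariant map $Y_\kappa\to V$, of degree $d_\kappa$ over $Z_\kappa$,
whose differential is bijective in weight $0$. Let $m_\kappa$ be the
multiplicity of $Z$ along $Z_\kappa$. Then
$$
\frac{[\lambda h]}{[\lambda w_{d+1}]}
=\sum_\kappa\frac{m_\kappa}{d_\kappa}\,\frac{\Pi(V)}{\Pi(Y_\kappa)}.
$$
\end{prop}

\begin{pf}
For a finite equivariant $\mathcal O_V$-module $\mathcal M$, let
$\chi(\mathcal M)$ be the character of
$\sum(-1)^k\mathrm{Tor}_k^{\mathcal O_V}(\mathcal M,\C)$. It is a finite sum of
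rational powers of a variable $s$, with integer coefficients.

At $s=1$ it vanishes to order at least the codimension of the support of
$\mathcal M$. Indeed, neither $\chi$ nor the codimension changes when we pass to
the associated graded module, and then to a monomial initial module. The latter
is filtered by twists of structure sheaves of coordinate subspaces, for which
the assertion is clear.

Suppose the support has codimension $e$, and filter $\mathcal M$ by twists of
quotients $\mathcal O_V/\mathfrak p$ with $\mathfrak p$ an invariant prime. We
see that the coefficient $\chi_e(\mathcal M)$ of $(1-s)^e$ depends only on the
cycle of $\mathcal M$, and does so additively. Hence
$$
\chi_e(\mathcal O_Z)=\sum_\kappa\frac{m_\kappa}{d_\kappa}\,
\chi_e(\mathcal O_{Y_\kappa}).
$$
The equations of Proposition \ref{embedding} form a regular sequence, so the
left hand side is $\prod_{k<e}(\lambda h-k)=[\lambda h]/[\lambda w_{d+1}]$.

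Next, $\chi(\mathcal O_{Y_\kappa})$ is computed by the Koszul complex of
$\mathcal O_{Y_\kappa}$ on the coordinates of $V$. The coordinates of weight $0$
are part of a coordinate system of $Y_\kappa$. We may divide them out and assume
that $0$ is a weight of neither $V$ nor $Y_\kappa$. Now compute in two ways the
Euler characteristic of the Koszul complex on the coordinates of both spaces.
This gives
$$
\chi(\mathcal O_{Y_\kappa})\prod_b(1-s^b)=\prod_a(1-s^a),
$$
where $a$ and $b$ run over the weights of $V$ and of $Y_\kappa$. So
$\chi_e(\mathcal O_{Y_\kappa})=\Pi(V)/\Pi(Y_\kappa)$.
\end{pf}

\section{Computations and proofs of the theorems}\label{s4}

In items 2--6, $S$ is of type $\mathbf D$ or $\mathbf E$, and
$n,j,\lambda,\gamma_0$ are as in \S\ref{s2}. Let $c\in S$ be the image of
$(1,0)\in\C^2$. Order the three invariants as $x_1,x_2,z$, in such a way that
$F_z(c)\ne0$. Then the Jacobian of $(x_1,x_2)$ with respect to $(p,q)$ does not
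vanish at $(1,0)$. So, after a possible exchange, $x_1$ contains the monomial
$p^{2w_1}$ and $x_2$ contains $p^{2w_2-1}q$. Both monomials are invariant under
$\mu_{2n}$, whence
\begin{equation}\label{congr}
\lambda w_1\in\mathbb Z,\qquad\lambda w_2\in\lambda+\mathbb Z.
\end{equation}
We use the germs $Z\subset V$ of \S\ref{homog}, with $N>j$.

\begin{enumerate}

\item \textbf{The singularities $\mathbf{A_r}$.}
The equation is $xy=z^{r+1}$, and $N_i$ consists of the arcs on which $x,y,z$
have orders $i$, $r+1-i$, $1$. By Weierstrass preparation, a deformation of
such an arc can be written uniquely as
$$
x=u_1\,Q_1(t-\tau),\qquad y=u_2\,Q_2(t-\tau),\qquad z=u_3\cdot(t-\tau),
$$
with units $u_a$ and Weierstrass polynomials $Q_1,Q_2$ of degrees $i$ and
$r+1-i$. The equation becomes $u_1u_2=u_3^{r+1}$ and $Q_1(t)Q_2(t)=t^{r+1}$.
The parameters $\tau,u_1,u_3$ are free. The last equation is the usual complete
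intersection presentation of the cohomology ring of the Grassmannian of
$i$-planes in $\C^{r+1}$. This proves Theorems \ref{main} and \ref{minuscule}
for $\mathbf{A_r}$ (compare \cite{BS2}).

\item \textbf{The components of $Z$.}
Fix a partition $\jj=(j_1,\dots,j_m)$ of $j$. Formula (\ref{family}) defines an
equivariant map
$$
\C^m\times\mathcal B^2\longrightarrow\mathcal B^2,\qquad
(t_a,u,v)\longmapsto(x_1,x_2).
$$
The $t_a$ have weight $1$. The coefficients $u_k$ and $v_k$ have weights $-k$
and $\lambda-m-k$. Let $Y_\jj$ be the germ at $(0,1,0)$ of the preimage of $V$.

The derivative with respect to $(u,v)$ at $(0,1,0)$ is multiplication by a
$2\times2$ matrix of monomials in $t$, whose determinant is a non-zero monomial.
So it is injective, and its image contains $t^M\mathcal B^2$ for some $M$. By
(\ref{congr}), the source and the target have the same dimension in weight $0$
and in each weight $\le-N$. Thus the derivative is bijective in weight $0$, and
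it is an isomorphism between the closed subspaces of weight $\le-N$.

By the implicit function theorem $Y_\jj$ is smooth, with coordinates
\begin{equation}\label{coords}
t_1,\dots,t_m,\qquad u_0,\dots,u_{N-1},\qquad v_0,\dots,v_{N-m}.
\end{equation}
Its dimension is $2N+1$. We have $\dim V=\lambda w_1+\lambda w_2+1-\lambda+2N$
and $e=\lambda(w_1+w_2-1)$, so $\dim Y_\jj=\dim V-e$.

By Proposition \ref{discs} we have a map $Y_\jj\to Z$. A disc determines
$P\circ\delta$ and $R\circ\delta$, and these determine $(t_a,u,v)$ up to
finitely many choices. So the map is finite. Its degree $d_\jj$ over its image
$Z_\jj$ is the number of permutations of the $t_a$ which preserve the $j_a$.
The $Z_\jj$ are distinct, since $\jj$ is the list of multiplicities of the zeros
of $P\circ\delta$ for general $\delta\in Z_\jj$. By Corollary \ref{normalform}
they cover $Z$.

Hence $Z$ is a complete intersection, and its irreducible components are the
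$Z_\jj$. The component $Z_{(j)}$ is smooth. Indeed, for $m=1$ a tangent vector
$(\dot t_1,\dot u,\dot v)$ with image zero satisfies $\dot v=0$ and
$\dot u=\lambda\dot t_1/2t$, so it is zero.

\item \textbf{The multiplicities of the components.}
Let $\ell_j$ be the multiplicity of $Z$ along $Z_{(j)}$. Take an arc $\gamma$ of
the family under consideration, in the form (\ref{Nj}). After rescaling $t$ we
may assume that $u(0)=1$. For $\rho>0$, the arc
$$
\gamma_\rho=\big(\rho^{-\lambda w_a}\gamma_a(\rho t)\big)_a
$$
has the same models as $\gamma$. It is given by the pair
$(u(\rho t),\rho^{1-\lambda}v(\rho t))$, which tends to $(1,0)$ coefficient by
coefficient as $\rho\to0$.

By (\ref{coords}), for small $\rho$ there is a point of $Y_{(j)}$ with $t_1=0$
which agrees with this pair modulo $t^N$. Call the corresponding disc $\delta$.
On both $\delta$ and $\gamma_\rho$ the order of $q$ exceeds that of $p$, so
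$F_z$ has order $e$ at $t=0$. Thus $m(\delta)=m(\gamma_\rho)$, and the
completion of $Z$ at $\delta$ is a model of $\gamma$.

The point $\delta$ lies on no component other than $Z_{(j)}$. This is clear for
$j=1$. If $j>1$ and $\delta\in Z_\jj$, then all the $t_a$ vanish, so
$R\circ\delta$ has order at least $m$ at $0$. This order is $1$ because
$v(0)\neq0$, and so $m=1$.

Therefore the models of $\gamma$ are complete intersections with smooth reduced
scheme, and $\mult(\gamma)=\ell_j$. For the central family this number might
still depend on the chosen line; item 4 shows that it does not.

At a general point of $Y_\jj$ the $t_a$ are distinct and $v(t_a)\ne0$. The
corresponding disc passes through $0$ only at the $t_a$, and its germ at $t_a$
belongs to $N_{j_a}$. By Proposition \ref{discs}, the multiplicity of $Z$ along
$Z_\jj$ is $\ell_{j_1}\cdots\ell_{j_m}$.

\item \textbf{Proof of formula (\ref{formula}).}
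Put $\Pi_0=\prod_{k=1}^{N-1}(-k)$. By (\ref{congr}) and (\ref{coords}),
$$
\Pi(V)=[\lambda w_1]\,[\lambda w_2]\ \Pi_0\prod_{k=1}^N(\lambda-k),\qquad
\Pi(Y_\jj)=\Pi_0\prod_{k=m}^N(\lambda-k).
$$
When $\lambda=1$ we have $m=1$, and the zero factor is omitted from both
products. Proposition \ref{count} gives
$$
I(\lambda)=\sum_\jj\frac{\ell_{j_1}\cdots\ell_{j_m}}{d_\jj}\,
(\lambda-1)\cdots(\lambda-m+1).
$$
A partition has $m!/d_\jj$ orderings. Hence
$$
\lambda\,I(\lambda)=\sum_{m\ge1}\binom\lambda m
\sum_{j_1+\dots+j_m=j}\ell_{j_1}\cdots\ell_{j_m},
$$
where the inner sum runs over ordered sequences of positive integers. For $j<n$
this is (\ref{formula}). For $j=n=1$ it says that every arc of the central
family has multiplicity $I(1)$, which is the case $j=n$ of (\ref{formula}) on
each arm. Theorem \ref{main} is proved.

\item \textbf{Proof of Corollary \ref{table}.}
On the long arm of $\mathbf{D_r}$ we have $n=r-2$, and
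$$
\lambda I(\lambda)=\frac{\lambda\,[2j+2\lambda]}{[2\lambda]\,[j]\,[j+\lambda]}
=4^j\binom{\lambda+j-\frac12}{j}
=\mathrm{Res}_{y=0}\,(1-4y)^{-\lambda-1/2}\,\frac{dy}{y^{j+1}}.
$$
The substitution $y=T/(1+T)^2$ turns this residue into the coefficient of $T^j$
in $L^\lambda$, where $L=(1+T)^{2r}/(1-T^2)^2$. So $\ell_j$ is the coefficient
of $T^j$ in $L$, as claimed. On a short arm $\ell_1=I(1/2)=2^{r-1}$.

For $\mathbf{E_r}$, the values $I(1/n),\dots,I((n-1)/n)$ are
$$
\begin{array}{c|c|c|c}
 &n=2&n=3&n=4\text{ or }5\\ \hline
\mathbf{E_6}&80&27,\ \frac{567}2&\\[2pt]
\mathbf{E_7}&1024&135,\ \frac{18711}2&56,\ 1024,\ \frac{88400}3\\[2pt]
\mathbf{E_8}&229376&4374,\ 14585103&
250,\ 20625,\ \frac{8181250}3,\ \frac{873640625}2
\end{array}
$$
The system (\ref{formula}) is triangular, and solving it gives the table. For
example, for $\mathbf{E_6}$ we find $\ell_2=\frac{567}2+\frac16\cdot27^2=405$.

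\item \textbf{Proof of Theorem \ref{minuscule}.}
The minuscule vertices are the three ends of $\mathbf{D_r}$, the ends of the
arms with $n=3$ of $\mathbf{E_6}$, and the end of the arm with $n=4$ of
$\mathbf{E_7}$. So $j=1<n$ and $\gamma_0\in N_i$.

Write $V=V^+\times V^-$, where the coordinates of $V^-$ are the coefficients of
weight $\le0$ and the coefficient of $x_1$ of weight $1$. The differential of
$Y_{(1)}\to V^-$ is injective, as in item 2, and the two spaces have the same
weights. So this map is an isomorphism. Hence $Z\to V^-$ is finite and flat.

Its fibre is the spectrum of a graded complete intersection $A$. Multiply all
weights by $n$, and put $\langle a\rangle=\prod_{0\le nk<a}(1-s^{a-nk})$. By
Proposition \ref{embedding}, the Hilbert series of $A$ is
$$
\frac{(1-s^n)\,\langle h\rangle}
{\langle w_1\rangle\langle w_2\rangle\langle w_3\rangle}.
$$
After cancellation, the exponents $k$ of the remaining factors $1-s^k$ are:
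$$
\begin{array}{l|l|l}
 &\text{numerator}&\text{denominator}\\ \hline
\mathbf{D_r},\ n=r-2&r,\ 2r-2&1,\ r-1\\
\mathbf{D_r},\ n=2&2,\ 4,\ \dots,\ 2r-2&1,\ 2,\ \dots,\ r-1\\
\mathbf{E_6},\ n=3&9,\ 12&1,\ 4\\
\mathbf{E_7},\ n=4&10,\ 14,\ 18&1,\ 5,\ 9
\end{array}
$$
Let $\h$ be a Cartan subalgebra, $W$ the Weyl group and $W_i$ the stabilizer of
$\omega_i$. By Borel's theorem, $H^*(G/P_i,\C)$ is the ring of the fibre of
$\h/W_i\to\h/W$ over $0$. The groups $W_i$ are of types $D_{r-1}$, $A_{r-1}$,
$D_5$ and $E_6$. Comparing the degrees of the invariants of $W$ and of $W_i$
gives the same table. So $A$ and $H^*(G/P_i,\C)$ have the same Hilbert series.

Let $X'$ be obtained from $X$ by contracting all the exceptional curves except
$E_i$. We use the following theorem of Brieskorn, Slodowy and Pinkham (see
\cite{Sl}, \cite{KM}). The semiuniversal deformation of $S$ is a family of
hypersurfaces over $\h/W$. The semiuniversal deformation $\mathcal X$ of $X'$
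has base $\h/W_i$, and blows down to the pull-back of this family. All of this
is equivariant for the action of $\C^*$ on $S$, with $\h$ of weight $1$.

The constructions of Propositions \ref{drinfeld} and \ref{embedding} work with
parameters. They give a germ $\mathcal Z\subset V\times\h/W$, defined by $e$
homogeneous equations, with fibre $Z$ over $0$. It is finite and flat over
$V^-\times\h/W$.

The lift $\tilde\gamma_0$ of $\gamma_0$ to $X'$ lies in the smooth locus of
$\mathcal X\to\h/W_i$. Its deformations in $X'$ are parametrized by
$(t_1,u,v)$. So its deformations in the fibres of $\mathcal X$ form a formally
smooth functor. Comparing tangent spaces weight by weight, we see that this
functor is freely parametrized by $\h/W_i$, by $V^-$, and by the coefficients of
$x$ of weight $\le-N$. Setting the latter to zero, we obtain an equivariant
morphism of formal germs
$$
\psi:V^-\times\h/W_i\longrightarrow\mathcal Z
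$$
over $V^-\times\h/W$. Both sides are finite and flat over this base. So $\psi$
is an isomorphism as soon as it is one over $0\in V^-$.

Over that point all weights are positive, and $\psi$ is given by a graded
homomorphism $\psi^*:\mathcal A\to\C[\h]^{W_i}$. These two algebras are free
over $\C[\h]^W$ and have the same Hilbert series.

\smallskip
\noindent\textbf{Claim.} The image of $\psi^*$ contains $\omega_i$.

\smallskip
\noindent\textit{Proof of Claim.} The function $\omega_i$ spans the part of
degree $1$ of $\C[\h]^{W_i}$. So it is enough to find a tangent vector of
weight $1$ to $\h/W_i$ which is not killed by $\psi$.

Let $\Omega=dx_1\wedge dx_2/F_z$. This form has weight $1$ and does not vanish
on the smooth locus of $X'$. Let $g_\alpha$ be local equations of a Cartier
multiple of $E_i$ on $X'$, and define vector fields $\xi_\alpha$ by
$\iota_{\xi_\alpha}\Omega=dg_\alpha/g_\alpha$. The differences
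$\xi_\alpha-\xi_\beta$ are regular. They define a first order deformation of
$X'$, that is, a tangent vector $b$ to $\h/W_i$. It has weight $1$, because the
class of the cocycle $d\log(g_\alpha/g_\beta)$ is invariant.

The $\xi_\alpha$ trivialize this deformation outside $E_i$. A function $f$ on
$S$ is constant on $E_i$, so $\xi_\alpha(f)$ is regular. Therefore the
trivialization extends to a morphism onto the trivial deformation of $S$. This
morphism is the blow-down map, up to a vector field on $S$, and vector fields
on $S$ lift to $X$ \cite{BW}.

If $\psi$ killed $b$, the constant deformation of $\gamma_0$ would lift to our
deformation of $X'$. Then $\xi_\alpha$ would be regular along $\tilde\gamma_0$.
But it has a simple pole there, since $dg_\alpha/g_\alpha$ does. This proves
the Claim.

\smallskip
Since the stabilizer of $\omega_i$ is $W_i$, it generates the field
$\C(\h)^{W_i}$ over $\C(\h)^W$. So $\psi^*$ is generically surjective. As a map
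between free modules of the same rank it is then injective, and by the equality
of Hilbert series it is bijective.

Thus $Z\cong V^-\times\Spec H^*(G/P_i,\C)$ formally, and hence analytically by
Artin approximation. By item 3, every arc of $N_i$ has as a model the
completion of $Z$ at a point arbitrarily close to $\gamma_0$. This proves
Theorem \ref{minuscule}.

\item \textbf{Proof of Theorem \ref{anydim}.}
Call \emph{curve with leading term $c$} a polynomial map $\C\to S$ whose $a$-th
coordinate is $c_at^{w_a}$ plus terms of lower degree. We first show that, for
general $c$, the only such curves are the $(c_a(t+\tau)^{w_a})_a$ with
$\tau\in\C$.

Otherwise there are a variety $C$, \'etale over $S\setminus\{0\}$, and a family
$\Phi:C\times\C\to S$ of curves not of this form, whose leading terms are given
by the map $C\to S$. Let $\Omega=dx_1\wedge\dots\wedge dx_d/F_z$, let $\xi$ be
the Euler vector field, and put $\eta=\iota_\xi\Omega$. The form $\eta$ has
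weight $1$, and its kernel on $S\setminus\{0\}$ is spanned by $\xi$.

Since $\sum w_a>h$, the singularity is canonical \cite{Re}. So $\Omega$, and
with it $\eta$, is regular on an equivariant resolution. The dominant map $\Phi$
lifts to this resolution outside a set of codimension $2$. Hence $\Phi^*\eta$
is regular on $C\times\C$.

Using the action of $\C^*$, write $\Phi(c,t)=t\cdot\Psi(c,y)$ with $y=1/t$. The
map $\Psi$ is regular, and $\Psi(\cdot,0)$ is \'etale. For large $t$ we have
$\Phi^*\eta=t\,\Psi^*\eta$, and so
$$
\iota_{\partial/\partial t}\,\Phi^*\eta
=-t^{-1}\,\iota_{\partial/\partial y}\,\Psi^*\eta.
$$
The left hand side is polynomial in $t$ and the right hand side tends to $0$ at
infinity. Both vanish, so $\partial\Psi/\partial y$ is proportional to $\xi$.
Each curve of the family is therefore $(c_af(t)^{w_a})_a$ with $f(t)=t+O(1)$.
The $w_a$ have no common factor, because $\sum w_a-h=1$. So when all the $c_a$
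are non-zero, $f$ is a polynomial and $f=t+\tau$. This is a contradiction.

Now take a general $c$; in particular $c_1\ne0$ and $F_z(c)\ne0$. Consider
$Z\subset V$ for $\lambda=1$. Translation of $t$ gives $Z\cong Z'\times\C$,
where $Z'$ is defined by the vanishing of the coefficient of $x_1$ of weight
$1$. Let $V^+$ be the space of the other coefficients of positive weight, and
$V^{\le0}$ that of the coefficients of weight $\le0$. Then $\dim V^+=e$, and
$Z'$ is defined by $e$ equations in $V^+\times V^{\le0}$.

On the fibre of $Z'\to V^{\le0}$, every homogeneous function of weight $\le0$ is
constant. This applies to the coefficients of $z$, so the points of the fibre
are curves with leading term $c$. By the above, the fibre has only one point.
Hence $Z'\to V^{\le0}$ is finite and flat. By the weighted B\'ezout formula its
degree is
$$
\frac{h(h-1)\cdots(h-e+1)}{w_1!\cdots w_d!}=\frac{h!}{w_1!\cdots w_{d+1}!}.
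$$
The characteristic polynomial of a coordinate of $V^+$ on $Z'$ has non-leading
coefficients of positive weight. They are functions on $V^{\le0}$, so they
vanish. The coordinates of $V^+$ are thus nilpotent on $Z'$, and the reduced
scheme of $Z'$ is $V^{\le0}$.

So, at every point near $m(\gamma_0)$, the scheme $M_e$ is a complete
intersection with smooth reduced scheme and multiplicity $h!/\prod w_a!$. If
$\gamma$ is an arc as in the theorem and $\gamma_\rho$ is defined as in item 3,
then $F_z$ has order $e$ on $\gamma_\rho$, and $m(\gamma_\rho)$ tends to
$m(\gamma_0)$ as $\rho\to0$. Proposition \ref{drinfeld} completes the proof.
\hfill$\Box$

\end{enumerate}

\end{document}
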